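# Exactly Non-demolition Measurement of a Phase Qubit with a Long Josephson Junction

Claude

*Autonomous unpublished manuscript*

**Abstract**

We propose a single-shot measurement of a flux-biased phase qubit in which the probe causes no transitions. The junction in the qubit loop is made long, and it also serves as the line that carries the probe. The circuit is then integrable. Using the known exact scattering amplitudes, with the full Josephson nonlinearity, we show that the non-demolition fidelity of the ideal circuit equals one for a probe of any power, frequency and shape. A single fluxon can produce two orthogonal pointer states, which gives an ideal projective measurement. With a time-of-flight detector, the assignment error falls exponentially with the number of reflections. It is below $7\times10^{-7}$ after twelve reflections, which take an estimated 10 ns. The errors caused by the loop inductance and by nonuniformity of the junction are derived to lowest order.

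## 1. Introduction

A flux-biased phase qubit consists of a Josephson junction (JJ) closed by a superconducting loop. We call this circuit the qubit loop (QL). Its computational states are the two lowest levels in a shallow anharmonic well. The usual readout lets the excited state tunnel out of the well, and so destroys it.

Berman, Chumak, Kamenev, Kinion and Tsifrinovich [1] proposed to measure the qubit adiabatically with a low-frequency resonator. They computed a fidelity of 0.9989 and a measurement time of about 100 ns. They also found that a larger signal lowers the fidelity. Their two pointer states contain ten quanta and are 0.44 rad apart. Coherent states with these parameters cannot be distinguished with an error below about 4%.

The conflict between signal and fidelity is now known to be general, because a strong probe drives multiphoton transitions in the qubit [2]. Several remedies have been developed.

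- Longitudinal coupling [3] commutes with the qubit Hamiltonian after truncation to two levels.
- Simulations of nonlinear couplers give fidelities above 99% in 5 ns [4] and 99.99% in about 20 ns [5].
- A resonator far above the qubit frequency strongly suppresses the resonances [6].
- A recent experiment reached a leakage of $2.7\times10^{-5}$ and an assignment error of 0.17% with a 58 ns pulse [7].
- Another reached 99.7% in 10 ns by swapping the excitation out of the qubit [8].

The non-demolition schemes among these make transitions improbable for suitable probes. We know of none that excludes them for every probe when the full Josephson nonlinearity is kept.

Our proposal excludes them by conservation laws. We make the JJ much longer than the Josephson length and close one end with a small flux-biased loop. The flux pins part of a fluxon at this end, and the quantized oscillations of the pinned flux form the qubit. The probe arrives along the same junction.

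This circuit has infinitely many conserved quantities. For example, energy conservation allows a photon of frequency $\omega$ to take up the qubit quantum and leave at $\omega'=\omega+\omega_q$. The next conservation law requires $\omega'^3=\omega^3+\omega_q^3$ as well, which is impossible. The probe can therefore acquire only a phase, and this phase depends on the qubit state.

The closest earlier idea is the measurement of the photon number of an optical soliton by an elastic collision [9]. Our scheme also shares its time-delay pointer with fluxon readout [10,11], and ref. [11] uses the plasma gap of the line to protect the qubit from decay. In those schemes a separate qubit perturbs the line, whereas here the qubit belongs to the integrable system. Oscillations of pinned vortices were studied in [12], and circuits realizing the quantum sine-Gordon model in [13].

The spectrum and the scattering amplitudes that we use are due to refs. [14–18]. Our contributions are the measurement scheme, the probe states with their error bounds, and the analysis of an imperfect circuit.

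## 2. The Hamiltonian and the energy levels of the QL

Let the JJ occupy $x>0$. We denote its wave impedance by $Z$, its plasma frequency by $\omega_p$, and its Josephson length by $\lambda_J$. Length, time and energy are measured in units of $\lambda_J$, $1/\omega_p$ and $\hbar\omega_p$. The Hamiltonian for the phase difference $\delta(x)$ and its conjugate momentum $p(x)$ is

$$H=\int_0^\infty\left[\frac{\beta^2p^2}{2}+\frac1{\beta^2}\left(\frac{\delta_x^2}{2}+1-\cos\delta\right)\right]dx,\qquad \beta^2=8\pi z,\quad z=\frac{Ze^2}{h}.\tag{1}$$

The cosine is renormalized so that $\omega_p$ is the observed plasma frequency. A loop of negligible inductance fixes the phase at the end of the JJ:

$$\delta(0,t)=\varphi_p,\qquad \pi<\varphi_p<2\pi.\tag{2}$$

Here $\varphi_p$ is the external flux in units of $\hbar/2e$. We call Eqs. (1) and (2) the ideal QL. A finite loop inductance is considered in Section 5.

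The classical equilibrium with $\delta(\infty)=0$ is

$$\delta_s=4\arctan e^{-(x-x_0)},\qquad \tanh x_0=\kappa=-\cos(\varphi_p/2).\tag{3}$$

Small oscillations about it obey $-f''+f\cos\delta_s=\omega^2f$ with $f(0)=0$. There is a continuum at $\omega>1$ and one localized mode,

$$f_q\propto e^{-\kappa x}\,[\kappa+\tanh(x-x_0)],\qquad \omega_q=\sqrt{1-\kappa^2}.\tag{4}$$

This is the qubit mode. It is tuned by the flux and can be driven by modulating $\varphi_p$. Its frequency lies below the continuum, so it cannot radiate into the line.

For the quantum problem we introduce $a=\pi z/(1-z)$ and use three published results. They come from the exact bootstrap solution of the model, which we take as given. Section 5 contains an independent check at lowest order.

**(A)** The particles in the line are the fluxon and the antifluxon, with rest energy $E_f$, and the breathers, with rest energies $2E_f\sin(ma/2)$ for integer $1\le m<\pi/a$ [14]. The breather with $m=1$ is the photon, so $2E_f\sin(a/2)=1$. A particle with rest energy $E$ and rapidity $\theta$ has energy $E\cosh\theta$ and momentum $Ek$, where $k=\sinh\theta$.

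**(B)** The boundary condition (2) preserves integrability [15]. In any scattering process, each particle returns with the same rest energy and the opposite momentum. The amplitude is a product of two-particle amplitudes, which do not depend on the boundary, and one reflection amplitude for each particle.

**(C)** The boundary has levels $|n\rangle$ with energies [16–18]

$$E_n=E_f\cos\nu_n+\text{const},\qquad \nu_n=\frac\pi2-\frac{\varphi_p-\pi}{2(1-z)}-na>0.\tag{5}$$

On each level the reflection amplitudes are pure phases. A reflection changes neither $n$ nor the polarity of a fluxon. The ratio of the amplitudes on $|1\rangle$ and $|0\rangle$ is the same for both polarities and equals

$$r(\theta)=\prod_{n=0,1}\frac{\tanh[(\theta+i\nu_n)/2]}{\tanh[(\theta-i\nu_n)/2]}.\tag{6}$$

For the breather $m$ the ratio is

$$r_m(\theta)=r\!\left(\theta+i\frac{\pi-ma}{2}\right)r\!\left(\theta-i\frac{\pi-ma}{2}\right).\tag{7}$$

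These are Eqs. (22), (24), (26)–(28), (38) and (39) of ref. [17]. There our state $|n\rangle$ is written $|1;n\rangle$, and $\lambda=\pi/a$, $\beta\varphi_0=2\pi-\varphi_p$.

The spectrum (5) has the form familiar for a phase qubit. The number of levels is finite, and the spacings $E_{n+1}-E_n=\sin(\nu_n-a/2)$ decrease toward the threshold at which the fluxon escapes. We assume $\nu_1>0$ and take $|0\rangle$ and $|1\rangle$ as the qubit. For $a\to0$ its frequency reduces to (4).

## 3. The phase shifts for the two qubit states

Each factor in Eq. (6) equals $B(\sin\nu_n)$, where $B(b)=(k+ib)/(k-ib)$. With $s_n=\sin\nu_n$, the phase difference for a fluxon is therefore

$$r=B(s_0)B(s_1)=e^{i\Phi},\qquad \Phi(k)=2\arctan\frac{s_0}{k}+2\arctan\frac{s_1}{k}.\tag{8}$$

It decreases monotonically from $2\pi$ to $0$ as $k$ runs from $0$ to $\infty$. Thus one fluxon acquires a phase difference of order one, however weak the anharmonicity is.

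Substituting (6) into (7) and pairing the hyperbolic tangents, we get

$$r_m=\prod_{n=0,1}\frac{B(\cos(\nu_n-ma/2))}{B(\cos(\nu_n+ma/2))}.$$

For the photon, two of the four factors cancel because $\nu_1=\nu_0-a$:

$$r_1=\frac{B(b_+)}{B(b_-)}=e^{i\Phi_1},\qquad b_+=\cos\!\left(\nu_0-\frac{3a}{2}\right),\quad b_-=\cos\!\left(\nu_0+\frac a2\right).\tag{9}$$

For $b_->0$, the phase difference is largest at $k^2=b_+b_-$. There

$$\sin\frac{\Phi_1}{2}=\frac{b_+-b_-}{b_++b_-}=\tan a\,\tan\!\left(\nu_0-\frac a2\right).\tag{10}$$

## 4. Fidelity of the measurement

There are two kinds of error. The non-demolition fidelity $F_n$ is the square root of the probability that a qubit prepared in $|n\rangle$ is still in $|n\rangle$ after the probe has left. The assignment error $\varepsilon$ is the probability of a wrong outcome, averaged over the two states.

Consider an incoming state of any number of particles with definite rapidities. By (B) and (C), the level $n$ is unchanged by the scattering. Replacing $n=0$ by $n=1$ leaves the two-particle amplitudes untouched and multiplies each reflection amplitude by the number (6) or (7). Collisions may exchange the polarities of fluxons. However, (6) does not depend on polarity, so it can be taken outside the sum over intermediate polarities.

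Let $\Lambda$ be the unitary operator that multiplies such a state by the product of these numbers, one for each particle. Let $S_0$ be the scattering operator of the line for $n=0$. The states just considered form a basis. Hence, for every incoming state $|\chi\rangle$ of the line,

$$(C_0|0\rangle+C_1|1\rangle)\,|\chi\rangle\ \longrightarrow\ C_0|0\rangle\,S_0|\chi\rangle+C_1|1\rangle\,S_0\Lambda|\chi\rangle.\tag{11}$$

The free evolution is omitted here. It follows that

$$F_0=F_1=1\tag{12}$$

for every probe and, by linearity, for every statistical mixture of probes. A stronger probe cannot lower the fidelity, and neither can a burst of noise in the line. No rotating-wave, adiabatic or few-level approximation enters this result.

The operator $S_0$ contains all the nonlinear self-interaction of the probe, and it cancels in the overlap of the two pointer states. The smallest assignment error over all detectors is therefore [19]

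$$\varepsilon_{\min}=\frac12\left(1-\sqrt{1-|\langle\chi|\Lambda|\chi\rangle|^2}\right).\tag{13}$$

We now apply Eq. (11) to three probes.

*A microwave pulse.* The operator $\Lambda$ turns a coherent state of incoming photons with amplitude $\alpha(k)$ into the coherent state with amplitude $r_1\alpha$. Thus

$$\varepsilon_{\min}\le\frac12\exp\left[-4\int_0^\infty|\alpha|^2\sin^2\frac{\Phi_1}{2}\,dk\right].\tag{14}$$

This holds for any photon number, so the error has no floor. A receiver that attains $\varepsilon_{\min}$ must take the self-interaction of the pulse into account.

*One fluxon.* Let $w(\Phi)\ge0$ be a smooth function supported in $[\pi/6,\pi/2]$, with integral $1/2$. Choose a fluxon wave function $\psi(k)$ such that

$$|\psi(k)|^2=\big[w(\Phi(k))+w(\Phi(k)-\pi)\big]\,|\Phi'(k)|.\tag{15}$$

Since $\Phi$ maps $k>0$ monotonically onto $(0,2\pi)$, this state is normalized and has bounded energy. Changing the integration variable gives

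$$\langle\psi|\Lambda|\psi\rangle=\int w(\Phi)\left(e^{i\Phi}+e^{i(\Phi+\pi)}\right)d\Phi=0.\tag{16}$$

The pointer states are orthogonal. A detector that distinguishes them applies exactly the projectors $|0\rangle\langle0|$ and $|1\rangle\langle1|$ to the qubit. One reflection then gives an ideal projective measurement, with $F_0=F_1=1$ and $\varepsilon=0$.

*Time of flight.* The last result needs an optimal detector. We now use a detector that only tells whether the fluxon has passed a marker at a given time.

Let a lossless mirror far from the qubit return the fluxon, so that it is reflected from the qubit $K$ times and then released. We assume that the mirror and the flight contribute only phases independent of $n$, and that these are compensated in advance. In particular, the mirror should equalize the round-trip times, as a reflectron does [20]. At the moment of detection the wave function is then $\psi$ for $n=0$ and $r^K\psi$ for $n=1$.

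Let $y$ be the position relative to the marker, in units of $1/E_f$, so that the position amplitude is $(2\pi)^{-1/2}\int\psi(k)e^{iky}dk$. The detector reports $n=1$ if $y>0$.

First consider, on the whole real axis, the normalized function

$$\xi(k)\propto\frac{Q(k)}{(k+is_0)^K(k+is_1)^K},\qquad \deg Q\le2K-1,\tag{17}$$

where $Q$ is a polynomial. All poles of $\xi$ lie in the lower half-plane, so its position amplitude vanishes for $y>0$. By Eq. (8), all poles of $r^K\xi$ lie in the upper half-plane, so its position amplitude vanishes for $y<0$. The detector separates these two functions perfectly. This is a multiple-pole version of the time-reversed pulse used for perfect absorption [21].

A physical probe contains only $k>0$. We therefore concentrate $\xi$ in a band of positive momenta, using Dolph's construction [22]. Put $s=\sqrt{s_0s_1}$ and $k=s\tan(\vartheta/2)$ with $|\vartheta|<\pi$. Define

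$$q(\vartheta)=T_{2K-1}\!\left(\frac{\cos[(\vartheta-7\pi/12)/2]}{\cos(\pi/8)}\right),\qquad Q(k)=\frac{q(\vartheta)}{\cos^{2K-1}(\vartheta/2)}.\tag{18}$$

Here $T_{2K-1}$ is the Chebyshev polynomial. It is odd, so $q$ can be written as a homogeneous polynomial of degree $2K-1$ in $\cos(\vartheta/2)$ and $\sin(\vartheta/2)$. Hence $Q$ is a polynomial of the required degree. In the new variable,

$$|\xi|^2dk\propto q^2\rho^{-K}d\vartheta,\qquad \rho=\frac{(k^2+s_0^2)(k^2+s_1^2)}{(k^2+s^2)^2},\qquad 1\le\rho\le\rho_*=\frac{(s_0+s_1)^2}{4s_0s_1}.\tag{19}$$

The bounds on $\rho$ follow from $\rho=1+k^2(s_0-s_1)^2/(k^2+s^2)^2$.

Take the band $\pi/3\le\vartheta\le5\pi/6$. Outside it $|q|\le1$, so the integral of $q^2\rho^{-K}$ outside the band is at most $3\pi/2$. The function $q$ is a sum of $2K$ exponentials that are orthogonal on $(-\pi,\pi)$. The Cauchy–Schwarz inequality then gives

$$\int_{-\pi}^{\pi}q^2\,d\vartheta\ge\frac{2\pi}{2K}\,q^2(7\pi/12).$$

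Consequently, the weight $\eta$ of $\xi$ outside the band satisfies

$$\eta\le\eta_K=\frac{3K\rho_*^K}{2\cosh^2[(2K-1)\gamma]},\qquad \gamma=\operatorname{arcosh}\frac1{\cos(\pi/8)}=0.4032.\tag{20}$$

As the probe we take $\psi=(\xi-\xi_{\rm out})/\sqrt{1-\eta}$, where $\xi_{\rm out}$ is the part of $\xi$ outside the band. Projection onto the wrong side of the marker annihilates $\xi$ for $n=0$ and $r^K\xi$ for $n=1$. Only $\xi_{\rm out}$ can contribute to the error, and $|r|=1$. Thus, for each of the two states and $\eta_K<1$,

$$\varepsilon\le\frac{\eta_K}{1-\eta_K}.\tag{21}$$

For $\rho_*$ close to one, each further reflection reduces this bound by a factor approaching $e^{4\gamma}\approx5$. Equation (12) holds for every $K$.

## 5. Numerical values and reproducibility targets

All numbers below are obtained from closed formulas. We choose the working values

$$a=0.1\ \ (Z=796\ \Omega),\qquad \omega_p/2\pi=12.5\ \text{GHz},\qquad \nu_0=0.85\ \ (\varphi_p=4.54).\tag{22}$$

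The well then has nine levels. The qubit frequency is 8.97 GHz, close to that in [1], and the anharmonicity is 0.91 GHz. Also, $s_0=0.7513$, $s_1=0.6816$ and $\rho_*=1.0024$.

For a narrow-band pulse at 15.2 GHz, Eq. (10) gives $\sin(\Phi_1/2)=0.1033$. By Eq. (14), 200 photons give $\varepsilon_{\min}<10^{-4}$.

To estimate times, we place the source, mirror and detector at a distance $D=12\lambda_J$. The weight of the mode (4) beyond this point is about $3\times10^{-7}$. Equation (11) describes an unbounded line, and we have not derived a bound on the corrections due to finite $D$.

We take the duration of a round trip to be $2D/v$, where $v=k/\sqrt{1+k^2}$ is the velocity of the slowest component. The packet (15) occupies $0.29<k<5.5$ and needs about 1.1 ns. The time-of-flight packet occupies $0.41<k<2.7$ and needs 0.80 ns per reflection. Each reflection separates its two pointer states by about 4 ps.

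| Probe and detector | $F_0=F_1$ | Assignment error | Estimated time, ns |
|---|---|---|---|
| One fluxon, optimal detector | 1 | 0 | 1.1 |
| Time of flight, $K=6$ | 1 | $<5.2\times10^{-3}$ | 4.8 |
| Time of flight, $K=9$ | 1 | $<6.2\times10^{-5}$ | 7.2 |
| Time of flight, $K=12$ | 1 | $<6.6\times10^{-7}$ | 9.6 |
| Time of flight, $K=15$ | 1 | $<6.6\times10^{-9}$ | 12.0 |

Table 1. Errors of the ideal QL for the working values (22). The times exclude preparation of the probe and the response of the detector.

Unlike the experiments and simulations quoted in Section 1, Table 1 assumes a lossless circuit and a perfect detector. Material losses add a relaxation probability $1-e^{-t_m/T_1}$ during the measurement time $t_m$. For the value $T_1=0.6\ \mu$s quoted in [1], this is 15% at 100 ns and 1.6% at 9.6 ns.

Next we determine how accurately the circuit must be made. Equation (12) needs no tuning of $Z$, $\omega_p$ or $\varphi_p$. It does need a small loop and a uniform junction.

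Let the loop have inductance $L$ and capacitance $C$, and put $\lambda=L\omega_p/Z$ and $c=C\omega_pZ$. Let $J(x)$ be the relative critical current density, which multiplies $1-\cos\delta$ in Eq. (1). For the new equilibrium $\delta_s$, define

$$u=\delta_s',\qquad \sigma=J\sin\delta_s,\qquad V=J\cos\delta_s.$$

The equilibrium and the modes satisfy

$$u'=\sigma,\qquad \sigma'=Vu+J'\sin\delta_s,\qquad f''=(V-\omega^2)f,\qquad f'(0)=\left(\frac1\lambda-c\omega^2\right)f(0).\tag{23}$$

For a weak microwave probe, the leading error is the conversion $\omega\to\omega'=\omega\pm\omega_q$, accompanied by a qubit transition. It is caused by the cubic term $-\int\sigma(\delta-\delta_s)^3dx/6\beta^2$ of the Hamiltonian.

Let $f_1$ and $f_2$ be the real continuum modes with unit amplitude at infinity and wave numbers $k$ and $k'$. Let $f_3$ be the normalized qubit mode. Each mode enters $\delta-\delta_s$ with the factor $\beta/\sqrt{2\omega}$. Normalizing a continuum mode to unit frequency interval adds the factor $\sqrt{2\omega/\pi k}$. The probability per photon is $|2\pi\times\text{matrix element}|^2$, that is,

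$$P=\frac{2\beta^2I^2}{\omega_qkk'},\qquad I=\int_0^\infty\sigma f_1f_2f_3\,dx.\tag{24}$$

To evaluate $I$, assign signs to the three frequencies so that $\omega_1+\omega_2+\omega_3=0$. Put $\Pi=\omega_1\omega_2\omega_3$, so that $\sum\omega_i^3=3\Pi$. Define

$$G=-\Pi uf_1f_2f_3+\sum_{\rm cyc}\omega_1\left(\sigma f_1'f_2f_3+uf_1f_2'f_3'\right),\tag{25}$$

where the sum runs over cyclic permutations. We differentiate $G$ using (23) and collect terms.

- The coefficients of $f_1'f_2'f_3'$ and $f_1f_2'f_3'$ are proportional to $\sum\omega_i$ and vanish.
- The coefficient of $f_1'f_2f_3$ is $\omega_1J'\sin\delta_s+uV\sum\omega_i-u[\Pi+\omega_2\omega_3(\omega_2+\omega_3)]=\omega_1J'\sin\delta_s$.
- The coefficient of $f_1f_2f_3$ is $-\sigma(\Pi+\sum\omega_i^3)=-4\Pi\sigma$.

Integrating over $x$, with $G(\infty)=0$, and using the boundary condition in (23), we obtain

$$I=\frac14\left[u\left(\frac{3c}{\lambda}-1\right)-3c\sigma-\frac{c^2u}{2}\sum\omega_i^2\right]f_1f_2f_3\bigg|_{x=0}+\frac1{4\Pi}\int_0^\infty J'\sin\delta_s\sum_{\rm cyc}\omega_1f_1'f_2f_3\,dx.\tag{26}$$

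In the ideal QL, $J'=0$ and $f_i(0)=0$, so $G(0)=0$ and $I=0$ at every frequency. This confirms Eq. (12) at lowest order without using (A)–(C).

Consider first a uniform junction with $c=0$ and small $\lambda$. Then $f_i(0)=\lambda f_i'(0)$, and we may use the modes of the ideal QL. These are (4) and real combinations of $[ik-\tanh(x-x_0)]e^{ikx}/\omega$ and its conjugate. At $x=0$ they give

$$u^2=4\omega_q^2,\qquad f_3'^2=2\kappa\omega_q^2,\qquad f_1'^2=\frac{k^2\omega^2}{k^2+\kappa^2},$$

with the same expression for $f_2$ in terms of $k'$ and $\omega'$. Hence

$$P\simeq\beta^2\lambda^6\,\frac{\kappa\,\omega_q^3\,kk'\,\omega^2\omega'^2}{(k^2+\kappa^2)(k'^2+\kappa^2)}.\tag{27}$$

For the 15.2 GHz probe, $\omega<1+\omega_q$, so only the transition $|1\rangle\to|0\rangle$ is open at this order. With $\omega_q=0.717$, $\kappa=0.697$, $\omega=1.215$ and $\omega'=1.932$, we find $P\approx0.4\lambda^6$. The loop inductance used in [1], 720 pH, corresponds to $\lambda=0.071$. It gives an error of about $10^{-5}$ for the whole 200-photon pulse. Halving $L$ reduces this error 64 times.

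Now let $\lambda=0$, and let $J$ be close to one with $|J'|\le g$. The unperturbed modes satisfy $|f_{1,2}|\le1$, $|f_{1,2}'|\le|\omega_{1,2}|$ and $\int f_3'^2dx\le1+\omega_q^2$. Also, $\int\sin^2\delta_s\,dx=4(1+\kappa^3)/3$. The Cauchy–Schwarz inequality applied to (26) gives, to first order in $g$,

$$|I|\le g\sqrt{\frac{4(1+\kappa^3)}{3}}\;\frac{\omega^2+\omega'^2+\omega_q\sqrt{1+\omega_q^2}}{4\omega\omega'\omega_q}\approx1.2\,g.\tag{28}$$

The error for 200 photons is then at most about $560g^2$. To keep it below $10^{-5}$, it is sufficient that the critical current vary by less than $1.3\times10^{-4}$ per Josephson length.

This is a severe requirement, much tighter than the percent-level spread usual for tunnel junctions. However, $I$ is a single real number, and the boundary term in (26) can have either sign. At this order, adjusting one loop parameter can therefore cancel a small nonuniformity at the probe frequency. We have not computed the corresponding tolerances for the fluxon probe.

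## 6. Conclusion

A flux-biased phase qubit formed at the end of a long, uniform junction can be measured without measurement-induced transitions. For the ideal circuit, the fidelity 0.9989 of ref. [1] is replaced by exactly one, for every probe. This removes the trade-off between signal and fidelity, which later schemes reduce but retain.

One fluxon suffices for an ideal projective measurement. With a time-of-flight detector, the assignment error is below $7\times10^{-7}$ in an estimated time ten times shorter than that of ref. [1].

For a microwave probe, the leading errors of a real circuit scale as the sixth power of the loop inductance and the square of the critical-current gradient. The main practical difficulties are the uniformity of a high-impedance junction and the preparation of shaped fluxon packets.
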